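\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}

\newcommand{\Gr}{\mathbf{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Span}{Span}

\title{A short proof of the Shkredov--Yekhanin theorem\\
on sets with large additive energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
Shkredov and Yekhanin proved that if the additive energy of two sets $A,B$ in a
finite Abelian group is at least $c|A||B|^2$, then a constant proportion of it comes
from a part of $B$ that is spanned, with coefficients $0,\pm1$, by
$O(c^{-1}\log|A|)$ elements. We give a short self-contained proof, which uses only
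counting and the inequality $(1+s)(1+1/s)\ge4$. The constants are explicit, and the
proportion can be taken arbitrarily close to one. The same method gives their bounds
for the dimension of symmetric sets.
}

\section{Introduction}
\label{sec:introduction}

Let $\Gr$ be an Abelian group. The {\it additive energy} $E(A,B)$ of finite sets
$A,B\subseteq\Gr$ is the number of solutions of
\begin{equation}\label{f:energy}
  a_1+b_1=a_2+b_2,\qquad a_1,a_2\in A,\quad b_1,b_2\in B,
\end{equation}
and $E(A)$ stands for $E(A,A)$. Given $\La=\{\la_1,\dots,\la_t\}\subseteq\Gr$, the
sums $\sum_j\eps_j\la_j$ with $\eps_j\in\{0,\pm1\}$ form the set $\Span(\La)$. One
calls $\La$ {\it dissociated} if such a sum vanishes only when all the $\eps_j$ do.
Sharpening a result of Shkredov~\cite{Sh}, Sanders~\cite{San1} showed that large
energy forces a large intersection with the span of a small set.

\begin{theorem}[Sanders]\label{t:Sanders1}
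Let $A\subseteq\Gr$ be a finite set, $|A|\ge2$, and $c\in(0,1]$. If $E(A)\ge c|A|^3$,
then $|A\cap\Span(\La)|\gg c^{1/3}|A|$ for some $\La\subseteq A$ with
$|\La|\ll c^{-1}\log|A|$.
\end{theorem}

(In~\cite{SY} this result is quoted with the exponent $1/2$, and the exponent $1/3$
is derived from Theorem~\ref{t:SY} below.) Under a hypothesis on the sumset one can
cover the whole set~\cite{San2}.

\begin{theorem}[Sanders]\label{t:Sanders2}
Let $A,B\subseteq\Gr$ be finite sets, $|A|\ge2$, and $c\in(0,1]$. If
$|A+B|\le c^{-1}|A|$, then $B\subseteq\Span(\La)$ for some $\La$ with
$|\La|\ll c^{-1}\log|A|$.
\end{theorem}

Our subject is the energy statement for two sets, which is the main result of
Shkredov and Yekhanin~\cite[Theorem~1.3]{SY}.

\begin{theorem}[Shkredov--Yekhanin]\label{t:SY}
Let $\Gr$ be finite, $A,B\subseteq\Gr$, $|A|\ge2$, and $c\in(0,1]$. If
$E(A,B)\ge c|A||B|^2$, then one can find $\La\subseteq\Gr$ and
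$B_1\subseteq B\cap\Span(\La)$ with
\[
  |\La|\ll c^{-1}\log|A|,\qquad E(A,B_1)\ge2^{-5}E(A,B),\qquad
  |B_1|\ge2^{-3}c^{1/2}|B|.
\]
\end{theorem}

The condition $|A|\ge2$, tacit in the original statements, only keeps $\log|A|$ from
vanishing. We prove the theorem in the following form.

\begin{theorem}\label{t:main}
Let $A,B$ be finite nonempty subsets of an Abelian group, $c\in(0,1]$ and
$\eps\in(0,1)$. If $E(A,B)\ge c|A||B|^2$, then there are sets
$\La\subseteq B_1\subseteq B$ with $B_1\subseteq\Span(\La)$,
\[
  |\La|\le4\eps^{-1}c^{-1}\log(2|A|)
  \qquad\text{and}\qquad
  E(A,B_1)\ge(1-\eps)E(A,B).
\]
Moreover, $|B_1|\ge(1-\eps)^{1/2}c^{1/2}|B|$.
\end{theorem}

Taking $\eps=1/2$ gives Theorem~\ref{t:SY}, with $|\La|\le16c^{-1}\log|A|$.

\begin{note}\label{n:A=B}
For $B=A$ and $\eps=1/4$ the set $A_1=B_1$ that we construct also satisfies
$E(A_1)\ge E(A)/2$, and therefore $|A_1|\ge(c/2)^{1/3}|A|$. This contains
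Theorem~\ref{t:Sanders1} and~\cite[Note~1.4]{SY}.
\end{note}

There are three arguments in~\cite{SY}. The first is Fourier analytic. It rests on a
decomposition lemma of Bourgain and Sanders, hence on Rudin's inequality, and continues
with the H\"older and Cauchy--Schwarz inequalities. The other two, one of which loses
factors of $\log(1/c)$, go through a bound for sets of large values of convolution. For
that bound one forms an edge-coloured graph, extracts a subgraph of large minimum
degree, and grows a binary tree in it until a cycle with a uniquely coloured edge
appears. Later Schoen and Shkredov~\cite{SS} refined Theorem~\ref{t:SY} by iterating
the Fourier argument. Kuang and Wang~\cite{KW} deduced a slightly weaker convolution
bound from their theorem on rainbow subdivisions, and remarked that a cycle with a
uniquely coloured edge can also be found by counting rainbow paths.

The proof below needs no Fourier transform, moment estimate or graph. All of these are
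replaced by Lemma~\ref{l:key}, which is proved by following the growth of a single
product. The choice of $B_1$ is not new: it is the one made in the third proof
of~\cite{SY}. Nor is the order of magnitude in the lemma, which corresponds to
\cite[Theorem~3.1]{SY}. For $(\Z/2\Z)^n$ the lemma amounts to the classical
edge-isoperimetric inequality in the cube~\cite{Harper,Hart}, which is used in a similar
way for locally decodable codes in~\cite{GKST}. The closest work that we know is that
of Lev~\cite{Lev}. Using compressions, he proved inequalities of this kind for
{\it independent} sets, a more restrictive class than dissociated sets, and applied them
to popular differences. Our contribution is the direct proof of the lemma for all
dissociated sets, and the observation that it suffices to apply it to the sets
$A\cup(A+b)$.

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{t:main}.
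Section~\ref{sec:convolution} is a supplement, in which the same method yields the
convolution theorems of~\cite{SY} and Theorem~\ref{t:Sanders2}.

Throughout, $\log$ means $\log_2$, and the constants implied by $\ll$ and $\gg$ are
absolute. By $\dim(S)$ we mean the maximum size of a dissociated subset of $S$.

\section{Proof of the main result}
\label{sec:proof}

\begin{lemma}\label{l:key}
If $V\subseteq\Gr$ is finite and nonempty and $\La\subseteq\Gr$ is dissociated, then
\[
  \sum_{\la\in\La}|V\cap(V+\la)|\le|V|\log|V|.
\]
\end{lemma}

\begin{proof}
For a set $Q$ containing $0$ put
\[
  P(Q)=\prod_{v\in V}|V\cap(v+Q)|,\qquad\text{so that}\qquad 1\le P(Q)\le|V|^{|V|}.
\]
Start with $Q=\{0\}$. For each $\la\in\La$ in turn, replace $Q$ by whichever of
$Q_+=Q\cup(Q+\la)$ and $Q_-=Q\cup(Q-\la)$ has the larger value of $P$. It is enough to
show that this step multiplies $P$ by at least $2^{|W|}$, where
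$W=\{v\in V: v+\la\in V\}$.

Before the step, $Q-Q$ is the span of the elements already used, which does not contain
$\pm\la$ because $\La$ is dissociated. So both unions are disjoint. Writing
$f(x)=|V\cap(x+Q)|$, we get
\[
  \frac{P(Q_\pm)}{P(Q)}=\prod_{v\in V}\Bigl(1+\frac{f(v\pm\la)}{f(v)}\Bigr).
\]
Every factor is at least $1$. Keep those indexed by $W$ for $Q_+$, and those indexed by
$W+\la$ for $Q_-$. Since $(1+s)(1+1/s)\ge4$ for $s>0$,
\[
  \frac{P(Q_+)}{P(Q)}\cdot\frac{P(Q_-)}{P(Q)}
  \ge\prod_{v\in W}\Bigl(1+\frac{f(v+\la)}{f(v)}\Bigr)
                   \Bigl(1+\frac{f(v)}{f(v+\la)}\Bigr)\ge4^{|W|}.
\]
Hence one of the two ratios is at least $2^{|W|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $x\in B$ let $d(x)=\sum_{b\in B}|(A+x)\cap(A+b)|$. This counts the solutions
of~\eqref{f:energy} with $b_1=x$, and equally those with $b_2=x$. Put
\[
  \tau=\eps c|A||B|/2,\qquad B_1=\{x\in B: d(x)\ge\tau\}.
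\]
At most $2|B|\tau\le\eps E(A,B)$ solutions have $b_1$ or $b_2$ outside $B_1$. Thus
$E(A,B_1)\ge(1-\eps)E(A,B)$, and the bound for $|B_1|$ follows from
$E(A,B_1)\le|A||B_1|^2$.

Let $\La$ be a maximal dissociated subset of $B_1$. Adjoining any other $x\in B_1$
creates a relation in which $x$ has coefficient $\pm1$, so $B_1\subseteq\Span(\La)$.
For $b\in B$ the set $V_b=A\cup(A+b)$ has at most $2|A|$ elements, and
$(A+\la)\cap(A+b)\subseteq(V_b+\la)\cap V_b$. By Lemma~\ref{l:key},
\[
  \tau|\La|\le\sum_{\la\in\La}d(\la)
  \le\sum_{b\in B}\sum_{\la\in\La}|V_b\cap(V_b+\la)|
  \le|B|\cdot2|A|\log(2|A|).
\]
Dividing by $\tau$ gives $|\La|\le4\eps^{-1}c^{-1}\log(2|A|)$.
\end{proof}

When $B=A$, each of the four variables in~\eqref{f:energy} takes the value $x$ in
exactly $d(x)$ solutions. So at most $4|A|\tau\le2\eps E(A)$ solutions have a variable
outside $A_1=B_1$. Hence $|A_1|^3\ge E(A_1)\ge(1-2\eps)E(A)$, which proves
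Note~\ref{n:A=B}.

\begin{note}
Lemma~\ref{l:key} is an equality when $V$ is a subspace of $(\Z/2\Z)^n$ and $\La$ is a
basis of $V$. For every finite nonempty set $A$ in an Abelian group and every
$\gamma\in(0,1]$ the lemma gives
\[
  \dim\{x:|A\cap(A+x)|\ge\gamma|A|\}\le\gamma^{-1}\log|A|,
\]
and the same example shows that the constant $1$ cannot be lowered in general.
Lev~\cite{Lev} found the sharp constants for groups of exponent $2$ and $3$.
\end{note}

\begin{note}
The general shape of the proof of Lemma~\ref{l:key} has precedents. Exposing edges in
order while updating numbers attached to their ends is familiar from work on increasing
paths, a subject going back to Graham and Kleitman~\cite{GK}. A bounded potential that
grows with each new dissociated element occurs in entropy proofs of Chang's lemma; see
for example~\cite{CF}.
\end{note}

\section{Large values of convolution}
\label{sec:convolution}

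For finite sets $A_1,\dots,A_k$ let $(A_1*\dots*A_k)(x)$ be the number of ways to write
$x=a_1+\dots+a_k$ with $a_i\in A_i$. The next statement is an explicit form of
\cite[Theorem~3.1]{SY}.

\begin{theorem}\label{t:two}
Let $A,B\subseteq\Gr$ be finite nonempty sets, $\sigma>0$, and
$S=\{x:(A*(-B))(x)\ge\sigma\}$. Then
\[
  \dim(S)\le2(|A|+|B|)\,\sigma^{-1}\log\bigl(1+\min\{|A|,|B|\}\bigr).
\]
\end{theorem}

Lemma~\ref{l:key} with $V=A\cup B$ already gives such a bound with the larger set under
the logarithm. To have the smaller one there, we change the product slightly.

\begin{lemma}\label{l:two}
If $X,Y\subseteq\Gr$ are finite and nonempty and $\La\subseteq\Gr$ is dissociated, then
\[
  \sum_{\la\in\La}|(X+\la)\cap Y|\le2(|X|+|Y|)\log(1+|X|).
\]
\end{lemma}

\begin{proof}
Run the process from the proof of Lemma~\ref{l:key} with
\[
  P(Q)=\prod_{v\in X\cup Y}\bigl(1+|X\cap(v+Q)|\bigr),\qquad
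  1\le P(Q)\le(1+|X|)^{|X|+|Y|}.
\]
At the step that uses $\la$, put $f(x)=|X\cap(x+Q)|$ and $W=\{v\in X:v+\la\in Y\}$. The
unions defining $Q_\pm$ are again disjoint, so passing from $Q$ to $Q_\pm$ replaces the
factor $1+f(v)$ by $1+f(v)+f(v\pm\la)$. Keeping the ratios indexed by $W$ and by
$W+\la$ as before, we obtain
\[
  \frac{P(Q_+)P(Q_-)}{P(Q)^2}\ge
  \prod_{v\in W}\frac{(1+f(v)+f(v+\la))^2}{(1+f(v))(1+f(v+\la))}\ge2^{|W|}.
\]
The last inequality holds because $f(v)\ge1$ for $v\in X$ and
\[
  (1+m+n)^2-2(1+m)(1+n)=m^2+n^2-1.
\]
So the step increases $\log P$ by at least $|W|/2=|(X+\la)\cap Y|/2$, and it remains to
sum over $\la$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Interchanging $A$ and $B$ turns $S$ into $-S$, which has the same dimension, so we may
suppose that $|B|\le|A|$. Let $\La\subseteq S$ be dissociated. Each $\la\in\La$
satisfies $|(B+\la)\cap A|=(A*(-B))(\la)\ge\sigma$. Now apply Lemma~\ref{l:two} with
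$X=B$ and $Y=A$.
\end{proof}

Theorem~\ref{t:Sanders2} follows as well. Let $\La$ be a maximal dissociated subset of a
nonempty set $B$, and take $X=A$, $Y=A+B$. Every term of the sum in Lemma~\ref{l:two}
then equals $|A|$, so $|\La|\le2(1+c^{-1})\log(1+|A|)$.

Finally, the version for several sets \cite[Theorem~3.6]{SY} is obtained by summation.

\begin{theorem}\label{t:many}
Let $k\ge2$, $\sigma>0$, and let $A_1,\dots,A_k\subseteq\Gr$ be finite nonempty sets
with $|A_{k-1}|\le|A_k|$. Put
\[
  S=\{x:(A_1*\dots*A_{k-2}*A_k*(-A_{k-1}))(x)\ge\sigma\}.
\]
Then
\[
  \dim(S)\le4|A_1|\cdots|A_{k-2}||A_k|\,\sigma^{-1}\log(1+|A_{k-1}|).
\]
\end{theorem}

\begin{proof}
For a dissociated set $\La\subseteq S$ we have
\[
  \sigma|\La|\le\sum_{a_1\in A_1,\dots,a_{k-2}\in A_{k-2}}\ \sum_{\la\in\La}
  \bigl|(A_{k-1}+\la)\cap(A_k+a_1+\dots+a_{k-2})\bigr|.
\]
By Lemma~\ref{l:two}, each inner sum is at most $4|A_k|\log(1+|A_{k-1}|)$.
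\end{proof}

\end{document}
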